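\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\rationals}{\mathbb{Q}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\del}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\qed}[1]{\nopagebreak\hfill{\tiny\fbox{\ref{#1}}}\par\medskip}

\begin{document}

\title{Rigidity of hyperbolic cone-manifolds in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
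\noindent
The local rigidity theorems of Hodgson--Kerckhoff and Bromberg for
3-dimensional hyperbolic cone-manifolds hold the cone angles fixed. We
show that in odd dimensions $n\geq 5$ the cone angle fixes itself. If
the singular locus is a connected submanifold then no deformation
preserving the conformal boundary can change the angle, however large it
is. If the angle is at most $2\pi$ then the cone-manifold is locally
rigid rel the conformal boundary alone. The same method shows that the
cone-metrics on a closed manifold with a given singular locus have only
finitely many volumes.
\end{abstract}

\section{Introduction}

In this paper a hyperbolic cone-manifold is an $n$-manifold $M$ whose
metric is hyperbolic away from a closed, codimension two submanifold
$\Sigma$ and is a hyperbolic cone in the directions normal to $\Sigma$.
Each component $\Sigma_i$ is a closed hyperbolic manifold and carries a
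cone angle $\alpha_i>0$. Both $M$ and $\Sigma$ are oriented. We call $M$
{\em locally rigid} rel some data if in every smooth family $M_t$ that
starts at $M$ and preserves the data, the $M_t$ with $t$ small are
isometric to $M$.

When $n=3$ and the angles are at most $2\pi$, Hodgson and Kerckhoff
\cite{HK} proved local rigidity rel cone angles for finite volume, and
Bromberg \cite{Br} proved local rigidity rel cone angles and the
conformal boundary for geometrically finite $M$ without rank one cusps.
Both papers also show that the angles can be varied freely. It is this
freedom that allows geodesics to be drilled and cusps to be filled.

Does any of this freedom remain in higher dimensions? For cusps it does
not, by Garland and Raghunathan \cite{GR}. For cone singularities there
is evidence on both sides. Montcouquiol \cite{Mon1} showed that a closed
cone-manifold of any dimension with angles $<2\pi$ is infinitesimally
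rigid rel cone angles. He also showed \cite{Mon2} that for angles $<\pi$
every first order change of the angles is realized by an Einstein
deformation, which need not be hyperbolic. If the singular locus is
allowed to cross itself then hyperbolic deformations do exist. The double
of a simplex is an example. Martelli and Riolo \cite{MR}, using the
polytopes of Kerckhoff and Storm \cite{KS}, found a 4-dimensional Dehn
filling along an immersed surface, and they ask how generally cone angles
can be varied. We answer the question for a connected, embedded singular
locus in every odd dimension.

\bigskip
\noindent
{\bf Theorem \ref{main}}
{\em Let $M$ be a geometrically finite cone-manifold without cusps, of
odd dimension $n\geq 5$, with connected singular locus and cone angle
$\leq 2\pi$. Then $M$ is locally rigid rel the conformal boundary, with no
condition on the cone angle of the deformation. In particular if $M$ is
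closed it is locally rigid.}
\bigskip

The bound $2\pi$ is the usual limit of the Hodge theory, but it plays no
role in showing that the angle is constant. That part of the theorem is a
special case of the next result, which makes no assumption on the angles,
on the number of components or on the width of the tubes about $\Sigma$.

\bigskip
\noindent
{\bf Theorem \ref{angles}}
{\em Let $M_t$ be a continuous family of geometrically finite
cone-manifolds without cusps, of odd dimension $n\geq5$, with constant
conformal boundary. Then $\sum_i\vol(\Sigma_i)\,\alpha_i(t)$ is constant.
If the numbers $\vol(\Sigma_i)$ are linearly independent over
$\rationals$ then every cone angle is constant.}
\bigskip

Thus no angle can be lowered unless another is raised. The proof is global
and it also restricts cone-metrics that are not joined by a deformation.

\bigskip
\noindent
{\bf Theorem \ref{finite}}
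{\em Fix a closed manifold $M$ of odd dimension $n\geq 5$ and a
codimension two submanifold $\Sigma$. The hyperbolic cone-metrics on
$(M,\Sigma)$, with arbitrary cone angles, have only finitely many volumes.
If $\Sigma$ is connected then $e^{\imath\alpha}$ takes only finitely many
values on these metrics, and each value is an algebraic number.}
\bigskip

For the cone angles $2\pi/d$, which correspond to hyperbolic metrics on
cyclic branched covers, finiteness statements go back to Gromov and
Thurston \cite{GT}. Hamenst\"adt \cite{Ham} has shown that at most one $d$
occurs among the branched covers of a hyperbolic manifold when $\Sigma$
bounds in a hypersurface fixed by a reflection.

These results do not settle the whole problem. Our argument gives no
information about the angles in even dimensions. When the volumes of the
$\Sigma_i$ are rationally dependent it does not exclude deformations that
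raise some angles and lower others. Above $2\pi$ it shows that the angle
is constant but not that the metric is.

Here is the plan of the proof.

Since $\dim\Sigma\geq3$, Mostow rigidity fixes the holonomy of $\Sigma$.
We form the complex algebraic set $\cR$ of representations of
$\pi_1(M-\Sigma)$ in $SO(n+1,\cx)$ that have this holonomy on $\Sigma$
and the given holonomy on the ends. The rotation $e^{\imath\alpha_i}$
extends to a nowhere zero regular function $m_i$ on $\cR$. When $n$ is odd
the volume extends to a single valued function on $\cR$, and its
differential is a multiple of $\sum\vol(\Sigma_i)\,d\arg m_i$. Now suppose
that $\Sigma$ is connected and that its angle varies. Then $m_1$ is
non-constant on a curve in $\cR$ and so it has a zero at an ideal point of
the curve. Going once around this point changes the volume, which is
absurd.

The idea of continuing the Schl\"afli formula analytically is due to
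Gaifullin \cite{Gai}, who used it to prove the bellows conjecture for
polyhedra in odd dimensional hyperbolic spaces. In dimension three the
exactness of the volume form on the eigenvalue curve appears in
\cite{CCGLS}, and a variation formula for $SL_n\cx$ is in \cite{PP}. We
express volume through the transgressed Euler form, as Cheeger and Simons
do \cite{CS}. For closed manifolds without singular locus the constancy of
the volume of a representation is known; see \cite{Rez} and \cite{BCG}.

In \S\ref{background} we fix definitions and record the holonomy of the
tubes and the ends. The volume function is constructed and differentiated
in \S\ref{volume}. In \S\ref{hodge} we prove a vanishing theorem for
deformations that fix the angles. The Bochner argument there is that of
Koiso \cite{Koi} and Montcouquiol \cite{Mon1}. We give it in full because
we need to allow ends and the angle $2\pi$. The three theorems are proved
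in \S\ref{representations}.

\section{Background deformation theory}
\label{background}

Throughout $n\geq5$ and $\imath=\sqrt{-1}$. Let $C$ be a compact,
connected, oriented $n$-manifold and let
$\Sigma=\Sigma_1\cup\dots\cup\Sigma_k$ be a non-empty, closed, oriented,
codimension two submanifold of its interior. A {\em cone-metric} on
$(C,\Sigma)$ is a hyperbolic metric $g$ on $C-\Sigma$ that near each point
of $\Sigma_i$ has the form
\begin{equation}
\label{conemetric}
dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,g_{\Sigma_i}
\end{equation}
in cylindrical coordinates. Here $g_{\Sigma_i}$ is a hyperbolic metric and
$\theta$ is measured modulo $\alpha_i$. We require $\del C$ to be strictly
convex. Following the outward normal geodesics attaches an end
$S_j\times[0,\infty)$ to each component $S_j$ of $\del C$. The complete
space $M$ obtained in this way is a {\em geometrically finite
cone-manifold without cusps}. We allow $\del C=\emptyset$, in which case
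$M=C$ is closed.

Sending each normal ray to its endpoint gives $S_j$ a M\"obius structure
with the same holonomy as the end. The underlying conformal structure is
the {\em conformal boundary}. Two cone-metrics have the same conformal
boundary if the identity of $\del C$ is homotopic to a conformal
diffeomorphism between the two structures. A family of cone-metrics is
continuous, or smooth, if the metrics and the coordinates in
\eqref{conemetric} vary continuously, or smoothly.

Let $N$ be the compact manifold obtained from $C$ by replacing each
$\Sigma_i$ by its normal circle bundle $T_i$. Then $\del N$ is the union
of the $T_i$ and the $S_j$, and $\pi_1(N)=\pi_1(M-\Sigma)$. Let
$\mu_i\in\pi_1(T_i)$ be the oriented fiber. We fix paths from a base point
to the components of $\del N$. A cone-metric has a holonomy representation
$\rho:\pi_1(N)\to SO_0(n,1)$ and an orientation preserving developing map
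$\tilde N\to\hyp^n$. The developing map is smooth up to the boundary. On a
lift of $T_i$ it collapses the fibers and develops $\tilde\Sigma_i$ onto a
codimension two plane, the {\em axis}.

Write $\reals^{n,1}=\reals^{n-2,1}\oplus\reals^2$. We identify the group
$SO(2)$ acting on the second summand with the unit circle and let
$J\in so(n,1)$ be its generator. Fix a reference cone-metric. Let
$\sigma_i:\pi_1(\Sigma_i)\to SO_0(n-2,1)$ be the holonomy of $\Sigma_i$,
which we also view as a representation of $\pi_1(T_i)$, and let $\tau_j$
be the holonomy of $S_j$. By Weil's local rigidity theorem we may
conjugate $\sigma_i$ so that its entries are algebraic numbers
\cite[Chapter VI]{Rag}.

\begin{lemma}
\label{peripheral}
Let $\rho$ be the holonomy of a cone-metric on $(C,\Sigma)$ with cone
angles $\alpha_i$ and with the same conformal boundary as the reference
metric. Then there are $a_i,b_j\in SO_0(n,1)$ and homomorphisms
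$\chi_i:\pi_1(T_i)\to SO(2)$ with $\chi_i(\mu_i)=e^{\imath\alpha_i}$ and
\begin{equation}
\label{constraints}
\rho|_{\pi_1(T_i)}=a_i(\sigma_i\oplus\chi_i)a_i^{-1},\qquad
\rho|_{\pi_1(S_j)}=b_j\tau_jb_j^{-1}.
\end{equation}
The volume of $\Sigma_i$ is the same for all cone-metrics.
\end{lemma}

{\bf Proof.} The holonomy of $T_i$ preserves the axis. It acts on the axis
by the holonomy of $\Sigma_i$ and on the normal plane by rotations. As
$\dim\Sigma_i\geq3$, Mostow's theorem \cite{Mos} shows that any two
hyperbolic metrics on $\Sigma_i$ are isometric by a map homotopic to the
identity. This gives the first equation and the last statement. As
$\dim S_j\geq3$, Liouville's theorem shows that a conformal map between
M\"obius structures on $S_j$ is M\"obius. This gives the second equation.
\qed{peripheral}

\begin{lemma}
\label{irreducible}
For any $\chi:\pi_1(T_i)\to SO(2)$, the only $(n-1)$-dimensional subspace
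invariant under $\sigma_i\oplus\chi$ is $\reals^{n-2,1}$, and
$\sigma_i\oplus\chi$ fixes no non-zero vector of $so(n,1)/\reals J$.
\end{lemma}

{\bf Proof.} The image of $\sigma_i$ is Zariski dense, so it is
irreducible on $\reals^{n-2,1}$ and has no fixed vector in $so(n-2,1)$. An
invariant subspace of dimension $n-1$ meets $\reals^{n-2,1}$ and therefore
equals it. For the second statement note that
$$so(n,1)/\reals J=so(n-2,1)\oplus
\operatorname{Hom}(\reals^2,\reals^{n-2,1}).$$
The image of an invariant homomorphism is an invariant subspace of
dimension at most two, so it is zero. \qed{irreducible}

A smooth family of representations $\rho_t$ has at each time a cocycle
$z=\dot\rho\rho^{-1}$ with values in $so(n,1)$. We regard elements of
$so(n,1)$ as Killing fields on the universal cover of $M-\Sigma$. A vector
field $v$ on this cover is {\em automorphic} for $z$ if
$v-\gamma_*v=z(\gamma)$ for all $\gamma$. Such fields are the sections of
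an affine bundle over $M-\Sigma$, so they can be patched together with a
partition of unity. The Lie derivative $h=L_vg$ descends to $M-\Sigma$. If
$h=L_Xg$ for a vector field $X$ on $M-\Sigma$ then $v-X$ is a Killing
field and $z$ is a coboundary.

\begin{lemma}
\label{standard}
Let $M_t$ be a smooth family of cone-manifolds with constant cone angles
and constant conformal boundary. At any time there is an automorphic field
$v$ such that $h=L_vg$ vanishes on the ends and satisfies $|h|=O(r)$ and
$|\nabla h|=O(1)$ near $\Sigma$.
\end{lemma}

{\bf Proof.} A conjugacy class of representations is an orbit of an
algebraic action and hence a submanifold. A smooth path in it is therefore
obtained locally by conjugating by a smooth path in the group. The axes
move smoothly with $t$, so it follows that $a_i$, $b_j$ and $\chi_i$ in
\eqref{constraints} can be chosen locally to be smooth in $t$.

On $\pi_1(S_j)$ the cocycle is then a coboundary, and we take $v$ to be a
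Killing field on each lift of the end. On $\pi_1(T_i)$, after conjugating
by $a_i$, the cocycle is cohomologous to $cJ$ for a homomorphism
$c:\pi_1(T_i)\to\reals$. Since the angle is constant $c(\mu_i)=0$, and $c$
is given by the periods of a closed 1-form $df$ on $\Sigma_i$. On a lift of
the tube we take $v$ to be $f\del_\theta$ plus a Killing field. Then $h$
is the symmetric product of $df$ with the form dual to $\del_\theta$, up to
a constant. The latter form has norm $\sinh r$ and bounded covariant
derivative. \qed{standard}

\section{Volumes of complex representations}
\label{volume}

In this section $n$ is odd.

\subsection{The transgressed Pfaffian}

Let $E\to Y$ be a vector bundle with structure group $SO(2\ell,\cx)$. A
{\em real structure} on $E$ is a real subbundle $E_\reals$ of rank $2\ell$
on which the bilinear form is positive definite. Real structures are the
sections of a bundle with contractible fiber $SO(2\ell,\cx)/SO(2\ell)$, so
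they exist and can be extended from the boundary.

Given a real structure, an orthogonal connection on $E$ can be written
$A=B+\imath\varphi$ where $B$ is a connection on $E_\reals$ and $\varphi$
is a 1-form with values in $so(E_\reals)$. Let $\Phi$ be the curvature of
the connection $B+\imath u\varphi$ over $Y\times[0,1]$, where $u$ is the
second coordinate. Its Pfaffian $\Pf(\Phi)$ is a closed $2\ell$-form.
Integrating over the second factor we obtain a real $(2\ell-1)$-form
$$P=\Im\int_{[0,1]}\Pf(\Phi)$$
on $Y$. This construction commutes with pullback. The curvature $F_B$ of
$B$ is real, so Stokes' theorem for the fiber integral gives
\begin{equation}
\label{dP}
dP=\pm\Im\big(\Pf(F_A)-\Pf(F_B)\big)=\pm\Im\Pf(F_A).
\end{equation}
Here and below $\pm$ is a sign that depends only on the dimensions.

Let $d=2\ell-1$. We embed $\reals^{d,1}$ isometrically in $\cx^{2\ell}$ by
multiplying the timelike coordinate by $\imath$, so that
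$SO_0(d,1)\subset SO(2\ell,\cx)$. A point $x$ of the hyperboloid $\hyp^d$
determines the real structure $\reals\,\imath x\oplus T_x\hyp^d$ on
$\cx^{2\ell}$. Hence if $E$ is flat with holonomy in $SO_0(d,1)$, every
equivariant map $f:\tilde Y\to\hyp^d$ determines a real structure on $E$.

\begin{lemma}
\label{hyperbolic}
For the flat connection and the real structure determined by $f$,
$$\Pf(\Phi)=\pm\imath\,d!!\,(1-u^2)^{\ell-1}\,du\wedge f^*\dvol
\qquad\mbox{and}\qquad P=\pm(d-1)!!\,f^*\dvol.$$
\end{lemma}

{\bf Proof.} By naturality we can assume that $f$ is the identity of
$\hyp^d$. Let $e_1,\dots,e_d$ be an oriented orthonormal frame field with
dual forms $\omega^1,\dots,\omega^d$ and put $e_0=\imath x$.
Differentiating in $\cx^{2\ell}$ we find that $B$ is the sum of the
trivial connection and the Riemannian connection, and that
$$\varphi(e_0)=\sum_a\omega^ae_a,\qquad\varphi(e_a)=-\omega^ae_0.$$
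Flatness of $A$ says that $d_B\varphi=0$ and $F_B=\varphi\wedge\varphi$.
Therefore $\Phi=(1-u^2)\,\varphi\wedge\varphi+\imath\,du\wedge\varphi$. For
$a,b\geq1$ its entries are
$$\Phi_{a0}=\imath\,du\wedge\omega^a,\qquad
\Phi_{ab}=-(1-u^2)\,\omega^a\wedge\omega^b.$$
The Pfaffian is a signed sum over the $d!!$ pairings of $\{0,\dots,d\}$.
The sign of a pairing cancels the sign from reordering the 1-forms, so all
the terms are equal. This gives the first formula. The second follows from
$\int_0^1(1-u^2)^{\ell-1}du=(d-1)!!/d!!$. \qed{hyperbolic}

\subsection{The variation of volume}

Let $G=SO(n+1,\cx)$, which contains $SO(n-1,\cx)\times SO(2,\cx)$. We
identify $SO(2,\cx)$ with $\cx^*$, extending the identification of $SO(2)$
with the unit circle. Let $\cR$ be the set of all tuples
$p=(\rho,a_i,\chi_i,b_j)$ where
$$\rho:\pi_1(N)\to G,\qquad\chi_i:\pi_1(T_i)\to\cx^*,\qquad a_i,b_j\in G$$
and the equations \eqref{constraints} hold. This is a complex affine
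algebraic set and the functions $m_i(p)=\chi_i(\mu_i)$ are regular and
nowhere zero on it. By Lemma \ref{peripheral} each cone-metric with the
given conformal boundary gives a point of $\cR$ with
$m_i=e^{\imath\alpha_i}$.

Let $E_p\to N$ be the flat bundle with holonomy $\rho$. Over $T_i$ the
element $a_i$ identifies $E_p$ with $V_i\oplus L_i$, where $V_i$ is pulled
back from the flat bundle on $\Sigma_i$ with holonomy $\sigma_i$, and $L_i$
has rank two and holonomy $\chi_i$. Over $S_j$ the element $b_j$ identifies
$E_p$ with the flat bundle with holonomy $\tau_j$, and we choose a real
structure on this last bundle once and for all. A real structure on $E_p$
is {\em admissible} if
\begin{enumerate}
\item over $S_j$ it is the chosen one, and
\item over $T_i$ it is the sum of a real structure on $L_i$ and the real
structure on $V_i$ determined by a $\sigma_i$-equivariant map
$f_i:\tilde\Sigma_i\to\hyp^{n-2}$.
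\end{enumerate}
Using an admissible real structure we define
$$\vol(p)=\pm\frac1{(n-1)!!}\int_NP$$
with the sign given by Lemma \ref{hyperbolic}. If $M$ is closed and $p$
comes from a cone-metric then the developing map determines an admissible
real structure, so that by the same lemma
\begin{equation}
\label{truevolume}
\vol(p)=\vol(M).
\end{equation}

The next result is a complex version of the Schl\"afli formula.

\begin{prop}
\label{variation}
The number $\vol(p)$ does not depend on the admissible real structure. For
any smooth path $p_s$, $0\leq s\leq1$, in $\cR$,
\begin{equation}
\label{schlafli}
\vol(p_1)-\vol(p_0)=\pm\frac1{n-1}\sum_i\vol(\Sigma_i)
\int_0^1\frac{d}{ds}\arg m_i(p_s)\,ds.
\end{equation}
\end{prop}

{\bf Proof.} We prove \eqref{schlafli} for arbitrary admissible real
structures on $E_{p_0}$ and $E_{p_1}$. The first statement is the case of a
constant path.

The bundles $E_{p_s}$ fit together to form a bundle $E$ over
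$N\times[0,1]$ with a flat connection along each slice $N\times\{s\}$. We
extend this to a connection $A$ as follows. Over $S_j\times[0,1]$ the
elements $b_j(s)$ identify $E$ with a flat bundle pulled back from $S_j$,
and we use the pulled back connection. Over $T_i\times[0,1]$ the elements
$a_i(s)$ identify $E$ with $V_i\oplus L_i$. We use the pulled back flat
connection on $V_i$ and any $SO(2,\cx)$-connection on $L_i$ that extends
the given one on the slices. The possible extensions form an affine space,
so a partition of unity produces $A$ on all of $N\times[0,1]$. Next we
extend the two real structures to one that is admissible on every slice.
This is possible since $\hyp^{n-2}$ and the spaces of real structures are
contractible.

Since $A$ is flat on the slices, every entry of $F_A$ is divisible by $ds$.
The Pfaffian has degree $(n+1)/2\geq2$, so $\Pf(F_A)=0$ and by \eqref{dP}
the $n$-form $P$ is closed. Stokes' theorem gives
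\begin{equation}
\label{stokes}
\int_{N\times\{1\}}P-\int_{N\times\{0\}}P=\pm\int_{\del N\times[0,1]}P.
\end{equation}

On $S_j\times[0,1]$ both the connection and the real structure are pulled
back from $S_j$, which has dimension $n-1$. Therefore $P=0$ there.

On $T_i\times[0,1]$ both the connection and the real structure split, so
$$\Pf(\Phi)=\Pf(\Phi^{V_i})\wedge\Pf(\Phi^{L_i}).$$
By Lemma \ref{hyperbolic} with $d=n-2$ the first factor is purely
imaginary, so only the real part of the second factor contributes to $P$.
Write the connection on $L_i$ as $B_L+\imath\varphi_L$. As $SO(2,\cx)$ is
abelian, the real part of $\Pf(\Phi^{L_i})$ is the curvature 2-form
$\Omega$ of the $SO(2)$-connection $B_L$, and in particular it does not
involve $u$. Hence
$$P=\pm(n-3)!!\,f_i^*\dvol\wedge\,\Omega.$$
On each slice $B_L$ is flat with holonomy $\chi_i/|\chi_i|$. It follows
that $\Omega=ds\wedge\eta_s$ where $\eta_s$ is a closed 1-form on $T_i$
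whose integral over a fiber is $\pm\frac d{ds}\arg m_i$. For fixed $s$ the
form $f_i^*\dvol$ is pulled back from $\Sigma_i$, and its integral over
$\Sigma_i$ is $\vol(\Sigma_i)$ because $f_i$ is $\sigma_i$-equivariant.
Integrating first over the fibers we obtain
$$\int_{T_i\times[0,1]}P=\pm(n-3)!!\,\vol(\Sigma_i)
\int_0^1\frac d{ds}\arg m_i\,ds.$$
The orientations of $\Sigma_i$ and $\mu_i$ together give the orientation
of $M$, so the sign is the same for every $i$. Substituting in
\eqref{stokes} and dividing by $(n-1)!!$ gives \eqref{schlafli}.
\qed{variation}

{\bf Remark.} In even dimensions $n+1$ is odd and $SO(n+1,\cx)$ has no
Pfaffian. This is the only place where we use the parity of $n$.

\section{Hodge theory of deformations}
\label{hodge}

In this section $M$ is a geometrically finite cone-manifold without cusps
and all cone angles are $\leq2\pi$. Tensors are defined on $M-\Sigma$. For
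each type of tensor let $H^1$ be the completion of the smooth sections with
compact support in $M-\Sigma$ in the norm $(\|w\|^2+\|\nabla w\|^2)^{1/2}$.
Let $D=d+\delta$ act on forms of all degrees. The curvature is bounded, so
by the Weitzenb\"ock formula the graph norm of $D$ is equivalent to the
$H^1$-norm on compactly supported forms. Thus $D$ with domain $H^1$ is
closed and symmetric.

\begin{prop}
\label{selfadjoint}
If $w$ and the distribution $Dw$ are in $L^2$ then $w\in H^1$. Therefore
$D$ is self-adjoint.
\end{prop}

{\bf Proof.} We first show that $D$ is essentially self-adjoint on the
flat 2-dimensional cone $K$ of angle $\alpha\leq2\pi$ with its vertex
removed. Suppose that $w=f+\omega+*f'$ is in $L^2$ and $Dw=\pm\imath w$.
The degree one part of this equation is
$$\del(f+\imath f')+\bar\del(f-\imath f')=\pm\imath\omega,$$
so $\del(f+\imath f')$ and $\bar\del(f-\imath f')$ are in $L^2$. The
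functions $\psi=f\pm\imath f'$ satisfy $D^2\psi=-\psi$. Expand $\psi$ in
the functions $e^{\imath\nu\theta}$, $\nu\in\frac{2\pi}\alpha\integers$.
Since $\psi\in L^2$ each coefficient is a multiple of the Bessel function
$K_{|\nu|}(r)$. If $\nu\neq0$ then $|\nu|\geq1$ and $K_{|\nu|}$ is not in
$L^2(r\,dr)$ near $0$. Hence $\psi$ is a multiple of $K_0(r)$. But neither
$\del K_0$ nor $\bar\del K_0$ is in $L^2$, so $\psi=0$. It follows that
$w=0$.

Now let $D_0$ be the corresponding operator on $Z=K\times\reals^{n-2}$. The
Fourier transform in the second factor turns $D_0$ into a family of
operators on $K$, each the sum of $D$ and a bounded symmetric operator.
Hence $D_0$ is also essentially self-adjoint. Its domain is $H^1(Z)$ and
$\|D_0w\|=\|\nabla w\|$.

Return to $M$ and let $w,Dw\in L^2$. The ends are complete, so using cutoff
functions with bounded gradient and interior elliptic regularity we can
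assume that $w$ is supported in a small neighborhood $U$ of a point of
$\Sigma$. Choose normal coordinates $y^a$ and an orthonormal coframe
$\eta^a$ on $\Sigma$ with $\eta^a=dy^a$ at this point. Identify $U$ with a
subset of $Z$, and identify forms by matching the coframes
$$(dr,\ \sinh r\,d\theta,\ \cosh r\,\eta^a)\qquad\mbox{and}\qquad
(dr,\ r\,d\theta,\ dy^a).$$
The two Riemannian connections differ by a bounded term, as the only
unbounded connection forms are $\cosh r\,d\theta$ and $d\theta$. Therefore
$D=D_0+Q$ where $Q$ is a first order operator with bounded zeroth order
term. The first order terms of $Q$ involve only the $\theta$ and $y$
directions, and their coefficients have bounded covariant derivatives and
are as small as we like when $U$ is small. Extend $Q$ to $Z$ with a cutoff
function. Both $Q$ and its formal adjoint $Q^*$ then satisfy an estimate
$$\|Qw'\|\leq\tfrac14\|D_0w'\|+c\|w'\|$$
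on $H^1(Z)$. For large real $\lambda$ the operators $D_0+Q+\imath\lambda$
and $D_0+Q^*-\imath\lambda$ are thus isomorphisms from $H^1(Z)$ to
$L^2(Z)$. Choose $w'\in H^1(Z)$ with
$(D_0+Q+\imath\lambda)(w-w')=0$. Then $w-w'$ is orthogonal to the image of
the compactly supported forms under $D_0+Q^*-\imath\lambda$, and this image
is dense. Hence $w=w'\in H^1$. \qed{selfadjoint}

\begin{theorem}
\label{vanish}
Let $v$ be an automorphic vector field for a cocycle $z$. If $h=L_vg$ is in
$H^1$ then $z$ is a coboundary.
\end{theorem}

{\bf Proof.} For a 1-form $\xi$ let $\delta^*\xi$ be the symmetric part of
$\nabla\xi$. This is half the Lie derivative of $g$ along the dual vector
field, so it suffices to show that $h=\delta^*\xi$ for some $\xi$. Let
$\beta h=\delta h+\frac12d\tr h$. We use two standard formulas for a
hyperbolic metric (see \cite{Mon1}). The first is
$2\beta\delta^*\xi=D^2\xi+2(n-1)\xi$. The second is the linearized Einstein
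equation
\begin{equation}
\label{einstein}
\nabla^*\nabla k-2k+2(\tr k)g-2\delta^*\beta k=0,
\end{equation}
which holds for any tensor $k$ that is locally a Lie derivative of $g$.

By Proposition \ref{selfadjoint} we can solve
$D^2\xi+2(n-1)\xi=2\beta h$ with $\xi$ and $D\xi$ in $H^1$. The quadratic
form $\|Dw\|^2=\|dw\|^2+\|\delta w\|^2$ on $H^1$ splits by degree, so $\xi$
is a 1-form and $\xi$, $d\xi$ and $\delta\xi$ are all in $H^1$. By elliptic
regularity $\xi$ is smooth. The tensor $k=h-\delta^*\xi$ is in $L^2$ and
satisfies both $\beta k=0$ and \eqref{einstein}. The trace of
\eqref{einstein} is
$$\nabla^*\nabla\tr k+2(n-1)\tr k=0.$$
Since $\tr k=\tr h+\delta\xi$ is in $H^1$, integration by parts gives
$\tr k=0$. Consequently $\delta k=0$ and $\nabla^*\nabla k=2k$.

For a symmetric tensor write
$(d^\nabla k)_{abc}=\nabla_ak_{bc}-\nabla_bk_{ac}$, and let $W=d^\nabla k$.
Commuting derivatives gives $\nabla^a\nabla_bk_{ac}=-nk_{bc}$, and therefore
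\begin{equation}
\label{W}
g^{ac}W_{abc}=0,\qquad\nabla^cW_{abc}=0,\qquad
\nabla^aW_{abc}=(n-2)k_{bc}.
\end{equation}
Commuting derivatives and using $dd\xi=0$ also gives
\begin{equation}
\label{gauge}
(d^\nabla\delta^*\xi)_{abc}=
\tfrac12\nabla_c(d\xi)_{ab}+g_{bc}\xi_a-g_{ac}\xi_b.
\end{equation}
The right side is in $L^2$, and hence so is $W$.

We now integrate by parts three times. Each time one of the two factors is
in $H^1$, so it is a limit of compactly supported tensors and there is no
boundary term. Since $d\xi\in H^1$, equation \eqref{gauge} and the first two
equations of \eqref{W} give $(W,d^\nabla\delta^*\xi)=0$. Since $h\in H^1$,
the third equation of \eqref{W} gives $(W,d^\nabla h)=-2(n-2)(k,h)$. Since
$\xi\in H^1$ and $\delta k=0$ we have $(k,\delta^*\xi)=0$, so that
$(k,h)=\|k\|^2$. Together these give
$$\|W\|^2=-2(n-2)\|k\|^2.$$
Therefore $k=0$. \qed{vanish}

\section{Representation varieties of cone-manifolds}
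\label{representations}

Let
$$\Lambda=\Big\{w\in\integers^k:\sum_iw_i\vol(\Sigma_i)=0\Big\}$$
and let $\Lambda^\perp$ be the set of vectors in $\integers^k$ orthogonal to
$\Lambda$. The real span of $\Lambda^\perp$ is the orthogonal complement of
$\Lambda$ in $\reals^k$, so it contains the vector of volumes. If $\Sigma$
is connected, or more generally if the volumes are linearly independent
over $\rationals$, then $\Lambda^\perp=\integers^k$. For
$q\in\integers^k$ write $m^q=m_1^{q_1}\cdots m_k^{q_k}$.

\begin{theorem}
\label{constant}
Assume that $n$ is odd. The function $\vol$ and the functions $m^q$ with
$q\in\Lambda^\perp$ are constant on each connected component of $\cR$. In
particular each of them takes only finitely many values.
\end{theorem}

{\bf Proof.} Suppose that $m^q$ is not constant on some connected
component. Then it is non-constant on an irreducible algebraic curve in
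$\cR$. Let $X$ be the smooth projective model of this curve. The $m_i$ are
meromorphic functions on $X$, and the non-constant function $m^q$ has a
zero at some $x\in X$. A small circle about $x$ maps to a smooth loop in
$\cR$ along which $\arg m_i$ changes by $2\pi w_i$, where
$w_i=\ord_xm_i$. For a loop the left side of \eqref{schlafli} vanishes, so
$w\in\Lambda$. But then
$$\ord_xm^q=\sum_iq_iw_i=0,$$
a contradiction.

The form $\sum\vol(\Sigma_i)\,d\arg m_i$ is a real linear combination of
the forms $d\arg m^q$ with $q\in\Lambda^\perp$, so it vanishes along every
path in $\cR$. Any two points of a connected component are joined by a
piecewise smooth path, and Proposition \ref{variation} shows that $\vol$
takes the same value at both. Finally, an algebraic set has finitely many
connected components. \qed{constant}

\begin{theorem}
\label{angles}
Let $M_t$ be a continuous family of geometrically finite cone-manifolds
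without cusps, of odd dimension $n\geq5$, with constant conformal boundary.
Then $\sum_i\vol(\Sigma_i)\,\alpha_i(t)$ is constant. If the numbers
$\vol(\Sigma_i)$ are linearly independent over $\rationals$ then every cone
angle is constant.
\end{theorem}

{\bf Proof.} Each $M_t$ gives a point of $\cR$ with
$m_i=e^{\imath\alpha_i(t)}$. If $q\in\Lambda^\perp$ then by Theorem
\ref{constant} the continuous function $\sum q_i\alpha_i(t)$ takes finitely
many values modulo $2\pi$, so it is constant. The same is then true for all
$q$ in the real span of $\Lambda^\perp$. \qed{angles}

{\bf Remark.} The hypothesis on the conformal boundary is needed. The
formula \eqref{conemetric} defines a geometrically finite cone-metric on
$\Sigma\times\reals^2$ for every cone angle.

\begin{theorem}
\label{finite}
Fix a closed manifold $M$ of odd dimension $n\geq 5$ and a codimension two
submanifold $\Sigma$. The hyperbolic cone-metrics on $(M,\Sigma)$, with
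arbitrary cone angles, have only finitely many volumes. If $\Sigma$ is
connected then $e^{\imath\alpha}$ takes only finitely many values on these
metrics, and each value is an algebraic number.
\end{theorem}

{\bf Proof.} There is no conformal boundary, so every cone-metric gives a
point of the same set $\cR$. Both finiteness statements follow from
\eqref{truevolume} and Theorem \ref{constant}. The equations
\eqref{constraints} involve only the $\sigma_i$, whose entries are
algebraic. Hence $\cR$ and $m_1$ are defined over $\overline{\rationals}$
and every component of $\cR$ contains a point with algebraic coordinates.
The constant value of $m_1$ on the component is therefore algebraic.
\qed{finite}

It remains to treat deformations that fix the angles. Here $n\geq5$ may be
even or odd.

\begin{prop}
\label{fixedangles}
A geometrically finite cone-manifold without cusps whose cone angles are
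$\leq2\pi$ is locally rigid rel the cone angles and the conformal boundary.
\end{prop}

{\bf Proof.} Let $M_t$ be such a smooth family and let $\rho_t$ be its
holonomy. As in the proof of Lemma \ref{standard} we can conjugate smoothly
so that, for small $t$, the restriction of $\rho_t$ to $\pi_1(T_1)$ is
$\sigma_1\oplus\chi_t$. The tensor $h$ of Lemma \ref{standard} is in $H^1$,
as one sees by cutting it off at a small distance from $\Sigma$. By Theorem
\ref{vanish} the cocycle $\dot\rho_t\rho_t^{-1}$ is the coboundary of some
$Y_t\in so(n,1)$. On $\pi_1(T_1)$ this cocycle takes values in $\reals J$,
so $Y_t\in\reals J$ by Lemma \ref{irreducible}. Thus the path $\rho_t$ is
everywhere tangent to the orbits of the group $SO(2)$ acting by
conjugation. The smooth invariant functions of a compact group separate its
orbits, so the path lies in a single orbit. Hence
$\rho_t=c_t\rho_0c_t^{-1}$ with $c_t\in SO(2)$, and we can choose $c_t\to1$
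as $t\to0$.

After composing with $c_t^{-1}$ the developing maps of the $M_t$ all have
holonomy $\rho_0$, and they converge to that of $M_0$. Let $M'\subset M_0$
be the compact manifold obtained by removing the open $\epsilon$-tubes about
$\Sigma$ and the sets $S_j\times(1,\infty)$. For small $t$ there is an
isometric embedding $\phi:M'\to M_t-\Sigma$ that is close to the inclusion
and commutes with the developing maps (see \cite[\S1.7]{CEG}).

By Lemma \ref{irreducible} the axes are determined by $\rho_0$. Near
$\Sigma$ the distance to $\Sigma$ is the distance of the developed image
from the axis, so $\phi$ maps the boundary of each $\epsilon$-tube of $M_0$
onto the boundary of the corresponding $\epsilon$-tube of $M_t$. It extends
along the normal geodesics to an isometry of the tubes. The hypersurface
$\phi(S_j\times\{1\})$ lies in an end of $M_t$, and the distance from $C$
has positive derivative along its outward normals. This distance is convex
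on the end, so the normal geodesics stay in the end and leave every compact
set uniformly. Extending $\phi$ along them we obtain a proper local isometry
$M_0\to M_t$. This is a covering map and it is surjective on fundamental
groups, so it is an isometry. \qed{fixedangles}

Our main theorem now follows.

\begin{theorem}
\label{main}
Let $M$ be a geometrically finite cone-manifold without cusps, of odd
dimension $n\geq 5$, with connected singular locus and cone angle
$\leq 2\pi$. Then $M$ is locally rigid rel the conformal boundary, with no
condition on the cone angle of the deformation. In particular if $M$ is
closed it is locally rigid.
\end{theorem}

{\bf Proof.} In a smooth family with constant conformal boundary the cone
angle is constant by Theorem \ref{angles}. Proposition \ref{fixedangles}
then applies. \qed{main}

{\bf Remark.} The same proof works for any number of components if their
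volumes are linearly independent over $\rationals$. With no assumption on
the volumes it applies to every deformation in which the differences
$\alpha_i(t)-\alpha_i(0)$ have a common sign, and in particular to every
deformation in which the components share a single cone angle.

\end{document}
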